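# Curvature bounds in the large for Kähler moduli

Claude

*Autonomous unpublished manuscript*

**Abstract**

Let $X$ be a compact Kähler manifold of dimension $n$, and $\mathcal K_1$ the space of Kähler classes of volume one, with its Hodge metric. Wilson conjectured, at least for Calabi–Yau manifolds, that the sectional curvatures of $\mathcal K_1$ lie between $-\frac12n(n-1)$ and zero. This is known to be false. We prove that integrated forms of both bounds hold, with no assumption on the canonical class and with constants depending only on $n$. For every $X$, the space $\mathcal K_1$ has the quadratic isoperimetric inequality and the Lipschitz extension property of a non-positively curved space. For every $X$ with $h^{2,0}=0$, it satisfies a Bishop–Gromov packing inequality with exactly the conjectured constant $-\frac12n(n-1)$. The proofs rest on sharp estimates for the Hodge distance in terms of intersection numbers. One of these uses Yau's theorem to show that the distance between ample classes is never much smaller than the corresponding distance for a complex torus.

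## 0. Introduction

Let $X$ be a compact Kähler manifold of dimension $n\ge2$, with Kähler cone $\mathcal K\subset H^{1,1}(X,\mathbf R)$. We write cup products by juxtaposition, and set $\mathcal K_1=\{\omega\in\mathcal K:\omega^n=1\}$. This is a manifold of dimension $m=h^{1,1}-1$, which we assume positive. Its tangent vectors at $\omega$ are the classes $v$ with $\omega^{n-1}v=0$, and the *Hodge metric* is given by $|v|^2=-\omega^{n-2}v^2$. We denote the Riemannian distance by $d$, and put
$$\kappa=\sqrt{\tfrac12n(n-1)}.$$

Following Huybrechts [4], Wilson [16] studied this *normalised Kähler moduli space* as a mirror to the Weil–Petersson geometry of complex moduli. He asked for which $X$ its sectional curvatures lie between $-\kappa^2$ and $0$, and conjectured that they do for Calabi–Yau manifolds. He checked this for complex tori, hyperkähler manifolds and many other examples. The metric was studied further by Totaro [13] and Magnússon [9], and Trenner and Wilson [14] then found a counterexample to the conjecture. X. Wang [15] has since obtained negative holomorphic sectional curvature for a different metric on the complexified cone. As far as we know, no general substitute has been found for either bound on the Hodge metric itself.

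Each of the two bounds has a well-known integrated form. Non-positive curvature is equivalent to the condition that short loops of length $\ell$ bound discs of area at most $\ell^2/4\pi$ (see [8]). In a complete manifold with curvature at least $-\kappa^2$, the Bishop–Gromov inequality shows that a ball of radius $R$ contains at most about $(\sinh(\kappa R)/\kappa r)^m$ points at mutual distances at least $r$, for small $r$. We show that both properties hold for $\mathcal K_1$ up to constants, however badly the pointwise bounds fail.

**Theorem.** *There is a constant $C$, depending only on $n$, with the following properties.*

*(a) For every compact Kähler $n$-fold, each loop of length $\ell$ in $\mathcal K_1$ bounds a disc of area at most $C\ell^2$.*

*(b) If $h^{2,0}(X)=0$ and $0<r\le R$, then a ball of radius $R$ in $\mathcal K_1$ contains at most*
$$(1+R)\left(\frac{C\sinh\kappa R}{r}\right)^m$$
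*points at mutual distances at least $r$. For arbitrary $X$, the same holds with $n-1$ in place of $\kappa$.*

The constant does not depend on $h^{1,1}$, nor on the distance to the boundary of the Kähler cone. The condition $h^{2,0}=0$ covers the Calabi–Yau manifolds to which the conjecture was reduced in [16]. In (b) the exponential rate is exactly the one Wilson predicted. In (a) the constant cannot be $1/4\pi$, even for very long loops and for $X$ Calabi–Yau (5.1). We make no claim about pointwise lower bounds, and we do not know whether the rate $\kappa$ is correct in (b) when $h^{2,0}>0$.

The starting point, in Section 1, is an estimate (1.1) valid at all scales:
$$\cosh d(\alpha,\beta)\ \le\ \alpha^{n-1}\beta\ \le\ \big(\cosh\tfrac n2d(\alpha,\beta)\big)^{2-2/n}.$$
For surfaces, this is the usual formula for hyperbolic distance. In Section 2, we deduce that Lipschitz maps from closed subsets of $\mathbf R^k$ to $\mathcal K_1$ extend with bounded loss (2.1), which gives (a).

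The constant $\kappa$ lies deeper, and cannot be obtained from the Hodge index theorem alone (5.2). For $\alpha,\beta\in\mathcal K_1$, define $\sigma(\alpha,\beta)\in\mathbf R^n$ by
$$\sigma_k=\log(s_k/s_{k-1}),\qquad s_k=\alpha^{n-k}\beta^k .$$
In Section 3 we prove, for real ample classes on any projective manifold, that
$$d(\alpha,\beta)\ \ge\ \frac{\|\sigma(\alpha,\beta)\|-106n^2}{\sqrt{n(n-1)}},$$
where the norm is Euclidean (3.1). The proof uses the identification in [4, 16] of $\mathcal K_1$ with the space of Kähler forms having a given volume form. The volume form there is arbitrary, and we choose one adapted to the pair $\alpha,\beta$. Part (b) is derived in Section 4, together with volume and compactness statements.

Two examples show that these estimates are sharp.

*Example 1.* For $X=(\mathbf P^1)^n$, the Hodge metric in the obvious coordinates is $\sum(d\log x_i)^2/n(n-1)$. Up to an error bounded in terms of $n$, the $\sigma_k$ are the numbers $\log(\beta_i/\alpha_i)$ in decreasing order. Thus (3.1) is an equality up to an additive constant. The same is true for complex tori, with the $\beta_i/\alpha_i$ replaced by the relative eigenvalues of two hermitian forms.

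*Example 2.* Let $X$ be the blow-up of $\mathbf P^n$ at a point, so that $\mathcal K_1$ consists of the classes $\omega=xH-yE$ with $x^n-y^n=1$ and $y>0$. As in Example 2 of [16], the distance $d$ from $\omega$ to the boundary point $H$ satisfies $x^{n/2}=\cosh\frac n2d$. Since $\omega^{n-1}H=x^{n-1}$, the second inequality of (1.1) is an equality in this limit. Since $H^{n-1}\omega=x$, the first is sharp up to a bounded factor.

## 1. The Hodge distance

We shall use two standard results on Kähler classes $\alpha,\beta$.

The first is the Khovanskii–Teissier inequality (see [2]), which says that the sequence $s_k=\alpha^{n-k}\beta^k$ is log-concave. Hence $\omega\mapsto(\omega^n)^{1/n}$ is concave on $\mathcal K$, and $s_k\ge1$ when $\alpha,\beta\in\mathcal K_1$. In that case, the Hodge index theorem shows that $s_1=1$ only for $\alpha=\beta$.

The second is Siu's criterion, proved in the Kähler case by Popovici [12]: *if $\alpha^n>n\,\alpha^{n-1}\beta$, then $\alpha-\beta$ is big.* This is not needed until Section 3.

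For $\omega\in\mathcal K$, write $\hat\omega=\omega/(\omega^n)^{1/n}$. The pullback of the Hodge metric by $\omega\mapsto\hat\omega$ is the seminorm on $H^{1,1}(X,\mathbf R)$ given by
$$|v|_\omega^2=\left(\frac{v\,\omega^{n-1}}{\omega^n}\right)^2-\frac{v^2\omega^{n-2}}{\omega^n}.$$

**Theorem 1.1.** *For $\alpha,\beta\in\mathcal K_1$ at distance $d$, we have*
$$\cosh d\ \le\ \alpha^{n-1}\beta\ \le\ \big(\cosh\tfrac n2d\big)^{2-2/n}\ \le\ \cosh (n-1)d .$$

*Proof.* The last inequality holds since $(\cosh x)^p\le\cosh px$ for $p\ge1$. For the others, we fix $\alpha$ and consider the two functions
$$h(\omega)=\alpha\,\omega^{n-1},\qquad g(\omega)=\alpha^{n-1}\omega$$
on $\mathcal K_1$. Both exceed 1 away from $\alpha$. The class $\alpha-h\omega$ is tangent to $\mathcal K_1$ at $\omega$, and has length $|\alpha|_\omega$. By log-concavity, $\alpha^2\omega^{n-2}\ge h^{(n-2)/(n-1)}$, and so
$$|\alpha|_\omega^2\ \le\ h^2-h^{(n-2)/(n-1)}\ \le\ h^2-1.\tag{$\dagger$}$$

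For a tangent vector $v$, we have $dh(v)=(n-1)(\alpha-h\omega)\,v\,\omega^{n-2}$, whence $|dh|\le(n-1)|\alpha|_\omega$. Setting $u=h^{n/(2n-2)}$, we deduce from $(\dagger)$ that
$$|du|\le\tfrac n2\sqrt{u^2-1}.$$
Thus $\operatorname{arccosh}u$, which vanishes at $\alpha$, grows at rate at most $n/2$ along any path. This bounds $\alpha\beta^{n-1}$, and the middle inequality follows on exchanging $\alpha$ and $\beta$.

Now consider the normalisation of the segment from $\alpha$ to $\beta\neq\alpha$. At any point $\omega\ne\alpha$ of this path, the velocity is a positive multiple of $v=h\omega-\alpha$. We have $dg(v)=hg-1$ and $|v|^2\le h^2-1$, whilst
$$(hg-1)^2-(h^2-1)(g^2-1)=(h-g)^2\ge0 .$$
The derivative of $g$ with respect to arclength is therefore at least $\sqrt{g^2-1}$. So the path has length at most $\operatorname{arccosh}g(\beta)$, which proves the first inequality. ∎

**Corollary 1.2.** *(a) If $\alpha\in\mathcal K_1$ and $\omega\in\mathcal K$, then*
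$$|\alpha|_\omega\ \le\ \frac{\alpha\,\omega^{n-1}}{\omega^n}\,\min\{1,\ (n-1)\,d(\alpha,\hat\omega)\}.$$

*(b) If $\alpha\in\mathcal K_1$, and $\omega=\int\gamma\,d\nu(\gamma)$ is the barycentre of a probability measure $\nu$ on $\mathcal K_1$, then*
$$\cosh d(\alpha,\hat\omega)\ \le\ \int\cosh\big((n-1)\,d(\alpha,\gamma)\big)\,d\nu(\gamma).$$

*Proof.* In (a), both sides are homogeneous of degree $-1$ in $\omega$, so we may take $\omega\in\mathcal K_1$. Then $(\dagger)$ and (1.1) give
$$|\alpha|_\omega\le h\sqrt{1-h^{-2}}\le h\tanh\big((n-1)d(\alpha,\omega)\big).$$
In (b), concavity gives $\omega^n\ge1$. Hence $\alpha^{n-1}\hat\omega\le\int\alpha^{n-1}\gamma\,d\nu$, and we apply (1.1) to both sides. ∎

*Remark 1.3.* The completion of $\mathcal K_1$ is the set of nef classes of volume one, which refines the completeness criterion of [9]. Indeed, the linear form $\alpha^{n-1}$ dominates a norm on $\mathcal K$, so by (1.1) a bounded sequence in $\mathcal K_1$ has a subsequence converging to such a class. Again by (1.1), sequences with limits $\beta$ and $\beta'$ approach each other precisely when $\beta^{n-1}\beta'=1$. By [3], this happens only for $\beta=\beta'$.

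## 2. Filling loops and spheres

Lipschitz maps from subsets of $\mathbf R^k$ into a Hadamard manifold extend with bounded loss; see [5]. We prove the same for $\mathcal K_1$. The extension is a weighted average, in the manner of Whitney and of Lee and Naor [7]. The weights decay polynomially at small scales and exponentially at large ones, to match the two terms of the minimum in (1.2)(a).

**Theorem 2.1.** *Let $Z\subset\mathbf R^k$ be closed and non-empty. Any $L$-Lipschitz map $f:Z\to\mathcal K_1$ extends to a $CL$-Lipschitz map $F:\mathbf R^k\to\mathcal K_1$, where $C$ depends only on $n$ and $k$.*

*Proof.* After rescaling, we may assume that $L=1$. Let $\delta(x)$ be the distance from $x$ to $Z$, and let $\pi(x)$ be a nearest point of $Z$, chosen in a Borel manner. Put $\gamma(x)=f(\pi(x))$. For $x\notin Z$ and $z\in\mathbf R^k$, set
$$t=|x-z|+\delta(z),\qquad w=t^{-k-3}e^{-Mt},\qquad M=2(n-1).$$
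Note that $t\ge\max\{\delta(x),|x-z|\}$, and that $t\le3\delta(x)$ when $|x-z|\le\delta(x)$. Moreover,
$$d(\gamma(x),\gamma(z))\le|\pi(x)-\pi(z)|\le\delta(x)+t\le2t .$$
We define
$$\omega(x)=\int_{\mathbf R^k}w\,\gamma(z)\,dz,\qquad F(x)=\widehat{\omega(x)} .$$
By (1.1), we have $\gamma(x)^{n-1}\gamma(z)\le\cosh Mt$. The integral therefore converges to a Kähler class. It may be differentiated under the integral sign, and so $F$ is $C^1$ away from $Z$.

We first show that $F(x)$ is close to $\gamma(x)$. Write $\delta=\delta(x)$, and let $v_k$ be the volume of the unit ball in $\mathbf R^k$. Using $\cosh y-1\le\frac12y^2e^y$, we have
$$\int(\cosh Mt-1)\,w\,dz\le\tfrac12M^2\int t^{-k-1}dz\le\tfrac12M^2(k+1)\,v_k\,\delta^{-1}.$$
On the other hand, integrating only over $|x-z|\le\delta$ gives
$$\int w\,dz\ge v_k\,\delta^k(3\delta)^{-k-3}e^{-3M\delta}.$$
From (1.2)(b) it follows that
$$\cosh d(\gamma(x),F(x))-1\le\tfrac12M^2(k+1)3^{k+3}\,\delta^2e^{3M\delta}.$$
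Since $\cosh 2(a+b)\delta-1\ge2a^2\delta^2e^{2b\delta}$ for $a,b\ge0$, we conclude that
$$d(\gamma(x),F(x))\le C_1\delta(x)$$
for some $C_1=C_1(n,k)$. Hence $d(\gamma(z),F(x))\le(2+C_1)t$ for all $z$.

Next we bound the derivative. If $\partial$ denotes differentiation in a unit direction in $x$, then $|\partial w|\le\big((k+3)/t+M\big)w$. Applying (1.2)(a) to each $\gamma(z)$, we obtain
$$|\partial\omega|_\omega\le\int\Big(\frac{k+3}t+M\Big)\min\{1,(n-1)(2+C_1)t\}\ \frac{w\,\gamma(z)\,\omega^{n-1}}{\omega^n}\,dz .$$
The last factor is positive and has integral one. Thus
$$|\partial F|\le C_2=(k+3)(n-1)(2+C_1)+M .$$

Finally, set $F=f$ on $Z$. If the segment from $x$ to $x'$ misses $Z$, then $d(F(x),F(x'))\le C_2|x-x'|$. If it contains a point $y\in Z$, we use the estimate
$$d(F(x),f(y))\le C_1\delta(x)+|\pi(x)-y|\le(C_1+2)|x-y|,$$
and the same estimate for $x'$. ∎

**Corollary 2.2.** *Every $L$-Lipschitz map $S^{k-1}\to\mathcal K_1$ extends to a $C(n,k)L$-Lipschitz map of the ball. Every loop of length $\ell$ bounds a Lipschitz disc of area at most $C(n)\ell^2$.*

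*Proof.* The first claim is a special case of (2.1). A loop of length $\ell$, parametrised at constant speed by the unit circle in $\mathbf R^2$, is $\ell/4$-Lipschitz. Its extension to the unit disc has area at most $\pi(C\ell/4)^2$. ∎

## 3. Comparison with the torus

We recall the second description of the Hodge metric from [4, 16]. Fix a smooth volume form $\mu$ on $X$ of total mass one. By Yau's theorem [18], each class in $\mathcal K_1$ contains a unique Kähler form $\omega$ with $\omega^n=\mu$, and this form depends smoothly on the class. Along a path of such forms $\dot\omega$ is primitive, and so the Hodge length of its class satisfies
$$n(n-1)\,|[\dot\omega]|^2=\int_X\operatorname{tr}\big((\omega^{-1}\dot\omega)^2\big)\,\mu .$$

The positive hermitian forms on a tangent space of $X$ constitute a symmetric space, with metric $\operatorname{tr}((A^{-1}\dot A)^2)$. Its distance function is
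$$D(A,B)=\Big(\sum\log^2x_i\Big)^{1/2},$$
where the $x_i$ are the eigenvalues of $B$ relative to $A$. Let $\omega_\alpha,\omega_\beta$ be the forms representing $\alpha,\beta$. Applying the Cauchy–Schwarz inequality and integrating along paths, we get
$$\sqrt{n(n-1)}\ d(\alpha,\beta)\ \ge\ \int_XD(\omega_\alpha,\omega_\beta)\,\mu .\tag{$\ddagger$}$$

The left-hand side does not involve $\mu$. We shall choose $\mu$ so that, on most of its mass, the relative eigenvalues of the two forms are roughly the $e^{\sigma_k}$. To find it, we use a flag of subvarieties, as in the theory of Okounkov bodies [6]. The rescaling of coordinates along the flag is borrowed from Witt Nyström [17].

**Theorem 3.1.** *Suppose that $X$ is projective, and that $\alpha,\beta\in\mathcal K_1$ lie in the real Néron–Severi space. Then*
$$\sqrt{n(n-1)}\ d(\alpha,\beta)\ \ge\ \|\sigma(\alpha,\beta)\|-106n^2 .$$

*Proof.* By continuity, we may assume that $\alpha$ and $\beta$ are positive multiples of the classes of very ample line bundles $N_\alpha$ and $N_\beta$. Below, $\gamma$ stands for either of the two classes, and $N$ for the corresponding bundle.

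*The flag.* We shall choose smooth irreducible subvarieties
$$X=Y_0\supset Y_1\supset\dots\supset Y_{n-1}\supset Y_n=\{p\},$$
where for $j<n$ the divisor $Y_j\subset Y_{j-1}$ is a general member of $|N_\alpha|_{Y_{j-1}}|$. The classes of the $Y_j$ are known in advance, and we set
$$\tau_j(\gamma)=\frac1{2n}\,\frac{\gamma^{\,n-j+1}\cdot Y_{j-1}}{\gamma^{\,n-j}\cdot Y_j}\qquad(1\le j\le n).$$
The same formula defines rational numbers $\tau_j(N)$, and $\gamma/\tau_j(\gamma)=c_1(N)/\tau_j(N)$. Directly from the definition,
$$\prod_j\tau_j(\gamma)=(2n)^{-n},\qquad\frac{\tau_j(\beta)}{\tau_j(\alpha)}=\frac{s_{n-j+1}}{s_{n-j}} .$$

Suppose that $Y_{j-1}$ has been chosen, with $j<n$. By Siu's criterion, $N-\tau_j(N)N_\alpha$ is big on $Y_{j-1}$. Some multiple of it is therefore linearly equivalent to an effective divisor $\Delta_j$ on $Y_{j-1}$. We fix these divisors, for both choices of $N$, *before* choosing $Y_j$. A general $Y_j$ is then contained in none of the divisors chosen so far. Likewise, we take the point $p\in Y_{n-1}$ to lie on none of them. On the curve $Y_{n-1}$, the divisor $N-\tau_n(N)p$ has positive degree, so some multiple is equivalent to an effective divisor $\Delta_n$ not containing $p$.

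Take $q$ large and divisible, and put $e_j=q\tau_j(N)$. By Serre vanishing, there are sections $t_1,\dots,t_n$ of $qN$ on $X$ such that the divisor of $t_j|_{Y_{j-1}}$ is $e_jY_j$ plus a multiple of $\Delta_j$. We also take a section $t_0$ of $qN$ with $t_0(p)\ne0$.

Choose local coordinates at $p$ in which $Y_j=\{z_1=\dots=z_j=0\}$. After multiplying $t_j$ by a constant, we have
$$t_j/t_0\equiv z_j^{e_j}\,u_j(z_j,\dots,z_n)\pmod{z_1,\dots,z_{j-1}},\qquad u_j(0)=1 .$$
Fix an integer $K$ larger than all the $e_j$, for both bundles, and rescale by
$$z_j=\epsilon_jw_j,\qquad\epsilon_j=\epsilon^{K^{n-j}}.$$
For $i<j$, we have $\epsilon_i/\epsilon_j^{e_j}\to0$ as $\epsilon\to0$. Hence $\epsilon_j^{-e_j}t_j/t_0\to w_j^{e_j}$, uniformly on compact subsets of $\mathbf C^n$.

*The currents.* With $dd^c=\frac i{2\pi}\partial\bar\partial$, define
$$T_j=\tau_j(\gamma)\ dd^c\log\big(|t_0|^{2/e_j}+|\epsilon_j^{-e_j}t_j|^{2/e_j}\big).$$
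The logarithm is a plurisubharmonic weight on the $\mathbf Q$-line bundle $N/\tau_j(N)$. So $T_j$ is a closed positive current on $X$ in the class $\gamma$.

Let $G$ be the region where $1\le|w_i|\le2$ for all $i$, and write $\eta_j=\frac i{2\pi}dw_j\wedge d\bar w_j$. For small $\epsilon$, the current $T_j$ is smooth near $G$. In the coordinates $w$, it converges on $G$ to
$$\tau_j(\gamma)\,dd^c\log(1+|w_j|^2)\ \ge\ \tfrac1{25}\,\tau_j(\gamma)\,\eta_j .$$
We may therefore fix $\epsilon$ so that, for both classes, the current $T=\sum T_j$ in the class $n\gamma$ satisfies
$$26\,T\ \ge\ A_\gamma:=\sum_j\tau_j(\gamma)\,\eta_j\qquad\text{on }G .$$
By the two identities for the $\tau_j$, at every point of $G$ we have
$$A_\alpha^n=A_\beta^n,\qquad D(A_\alpha,A_\beta)=\|\sigma(\alpha,\beta)\| .$$
Also $c:=\int_GA_\gamma^n=n!\,(3/2n)^n\ge e^{-n}$.

*The volume form.* Given $0<\theta<1$, choose a smooth volume form $\mu$ on $X$, of total mass one, which equals $\theta A_\gamma^n/c$ on $G$. Let $\omega_\gamma\in\gamma$ be the Kähler form with $\omega_\gamma^n=\mu$. On $G$, let $x_1,\dots,x_n$ be the eigenvalues of $A_\gamma$ relative to $\omega_\gamma$. Their product is $c/\theta\ge e^{-n}$, and so
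$$D(\omega_\gamma,A_\gamma)\le\sum|\log x_i|=2\sum\log^+x_i-\log\prod x_i\le2\sum x_i+n .$$
Their sum is controlled by cohomology:
$$\int_G\Big(\sum x_i\Big)\mu=n\int_GA_\gamma\wedge\omega_\gamma^{n-1}\le26n\int_XT\wedge\omega_\gamma^{n-1}=26n^2 .$$
Thus $\int_GD(\omega_\gamma,A_\gamma)\,\mu\le53n^2$ for both classes. The triangle inequality now gives
$$\int_XD(\omega_\alpha,\omega_\beta)\,\mu\ \ge\ \int_GD(A_\alpha,A_\beta)\,\mu-106n^2=\theta\,\|\sigma(\alpha,\beta)\|-106n^2 .$$
We substitute this in $(\ddagger)$ and let $\theta\to1$. ∎

**Corollary 3.2.** *For $\alpha,\beta$ as in (3.1),*
$$(\alpha^{n-1}\beta)\,(\alpha\beta^{n-1})\ \le\ e^{150n^2}\,e^{2\kappa\,d(\alpha,\beta)} .$$
*If $h^{2,0}(X)=0$, this holds for all $\alpha,\beta\in\mathcal K_1$.*

*Proof.* The logarithm of the left-hand side is $\sigma_1-\sigma_n\le\sqrt2\,\|\sigma\|$. When $h^{2,0}=0$, the manifold is projective and its Néron–Severi group spans $H^{1,1}(X,\mathbf R)$. ∎

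The exponent $2\kappa$ cannot be lowered. In Example 1, ratios $(e^t,1,\dots,1,e^{-t})$ give $d=t/\kappa$, whilst the left-hand side is at least $e^{2t}/n^2$.

## 4. Packing and volume

Fix $\alpha\in\mathcal K_1$, and let $H$ be the tangent space at $\alpha$. To each $\beta\in\mathcal K_1$ we attach the numbers
$$a(\beta)=\alpha\beta^{n-1},\qquad b(\beta)=\alpha^{n-1}\beta,$$
together with the vector and covector
$$x_\beta=\frac\beta{b(\beta)}-\alpha\in H,\qquad p_\beta=\beta^{n-1}|_H\in H^* .$$
Thus
$$\langle x_\beta,p_\gamma\rangle=\frac{\beta\gamma^{n-1}}{b(\beta)}-a(\gamma).$$

We shall see that $x_\beta\mapsto-p_\beta$ is a monotone map, and we parametrise its graph by Minty's device [11]. To keep the constants independent of $m$, we use Milman's ellipsoid theorem ([10], and Chapter 8 of [1]). *There is an absolute constant $c_0$ such that, for any symmetric convex body $S$ in an $m$-dimensional space, there is a Euclidean structure for which $S$ and its polar $S^\circ$ are each covered by at most $c_0^m$ unit balls.*

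**Lemma 4.1.** *Let $P\subset\mathcal K_1$ be a finite set of points at mutual distances at least $r$. Suppose that $B,T>0$ satisfy $b(\beta)\le B$ and $|\langle x_\beta,p_\gamma\rangle|\le T$ for all $\beta,\gamma\in P$. Then*
$$\#P\le c_0^{2m}\big(1+2\sqrt{BT}/r\big)^m .$$

*Proof.* For distinct $\beta,\gamma\in P$, (1.1) gives
$$-\langle x_\beta-x_\gamma,\,p_\beta-p_\gamma\rangle=\frac{\beta\gamma^{n-1}-1}{b(\beta)}+\frac{\gamma\beta^{n-1}-1}{b(\gamma)}\ge\frac{2(\cosh r-1)}B\ge\frac{r^2}B .$$
Let $S$ be the convex hull of the points $\pm x_\beta$ and a small ball about the origin. If the ball is small enough, then every $p_\gamma$ lies in $T\,S^\circ$. We identify $H^*$ with $H$ using Milman's Euclidean structure. Then $P$ splits into at most $c_0^{2m}$ parts, in each of which the $x_\beta$ lie in a ball of radius $1$ and the $p_\beta$ in a ball of radius $T$.

On one such part, the points $u_\beta=T^{1/2}x_\beta-T^{-1/2}p_\beta$ lie in a ball of radius $2\sqrt T$. They satisfy
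$$|u_\beta-u_\gamma|^2\ge-4\langle x_\beta-x_\gamma,\,p_\beta-p_\gamma\rangle\ge4r^2/B .$$
Comparing Euclidean volumes, there are at most $(1+2\sqrt{BT}/r)^m$ of them. ∎

**Theorem 4.2.** *Let $\lambda=\kappa$ if $h^{2,0}(X)=0$, and $\lambda=n-1$ otherwise. For $0<r\le R$, a ball of radius $R$ in $\mathcal K_1$ contains at most*
$$(1+R)\left(\frac{C\sinh\lambda R}r\right)^m$$
*points at mutual distances at least $r$, where $C$ depends only on $n$.*

*Proof.* Let $\alpha$ be the centre of the ball, and $P$ a finite set of such points. Put $c=\cosh(n-1)R$. For $\beta,\gamma\in P$, (1.1) shows that $a(\gamma)$ and $b(\beta)$ lie in $[1,c]$, and that $\beta\gamma^{n-1}$ lies in $[1,2c^2-1]$. Hence
$$|\langle x_\beta,p_\gamma\rangle|\le2(c^2-1)=2\sinh^2(n-1)R .$$
If $R\le1$, then (4.1) applies with $BT\le C(n)R^2$, and the result follows.

Suppose that $R>1$. By Siu's criterion, $n\,b(\beta)\,\alpha-\beta$ is pseudo-effective. Intersecting with $\gamma^{n-1}$ gives $\beta\gamma^{n-1}\le n\,b(\beta)\,a(\gamma)$, and so
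$$|\langle x_\beta,p_\gamma\rangle|\le(n-1)\,a(\gamma).$$
We also know that $a(\gamma)b(\gamma)\le C(n)e^{2\lambda R}$. This is (3.2) when $h^{2,0}=0$, and it follows from (1.1) otherwise.

Divide $P$ into the sets on which $e^j\le b<e^{j+1}$, for integers $0\le j\le(n-1)R$. There are at most $n(1+R)$ of these. To the $j$-th set we apply (4.1), with
$$B=e^{j+1},\qquad T=(n-1)\,C(n)\,e^{2\lambda R-j}.$$
Then $\sqrt{BT}$ is at most a constant multiple of $e^{\lambda R}$, independently of $j$. Summing over $j$ gives the stated bound, after enlarging $C$. ∎

**Corollary 4.3.** *A ball of radius $R$ in $\mathcal K_1$ has volume at most $(1+R)\,v_m\,(C\sinh\lambda R)^m$, where $v_m$ is the volume of the Euclidean unit ball. In particular, if $h^{2,0}=0$, the exponential growth rate of volume is at most $m\kappa$. For given $n$ and bounded $h^{1,1}$, the completions of the spaces $\mathcal K_1$, with arbitrary base points, form a precompact family in the pointed Gromov–Hausdorff topology.*

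*Proof.* By (4.2), the ball is covered by at most $(1+R)(C\sinh(\lambda R)/r)^m$ balls of radius $r$. Letting $r\to0$ bounds its Hausdorff measure, which is its Riemannian volume. The same coverings give the last claim, by Gromov's precompactness criterion. ∎

## 5. Two further examples

The first example shows that the upper curvature bound cannot be recovered with its sharp constant by passing to large scales. It is modelled on Totaro's quartic $xyz(x+y+z)$ in [13].

*Example 5.1.* Let $X$ be a double cover of the variety of complete flags in $\mathbf C^4$, branched along a smooth member of $|-2K|$. This is a Calabi–Yau sixfold, and by the Lefschetz theorem it has the same rational $H^2$ as the flag variety. Its cup form is a positive multiple of
$$xyz\,(x+y)(y+z)(x+y+z),$$
and its Kähler cone is the positive orthant.

The coordinates $(\log x,\log y,\log z)$, taken modulo $(1,1,1)$, identify $\mathcal K_1$ with a plane. Let $\Phi$ be the map from this plane to $\mathbf R^6/\mathbf R(1,\dots,1)$ given by the logarithms of the six linear factors. The Hodge metric is $\frac1{30}$ of the pullback of the Euclidean metric by $\Phi$.

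As $R\to\infty$, the maps $\xi\mapsto\Phi(R\xi)/R$ have uniformly bounded derivatives. Away from six rays, they converge with their derivatives to the piecewise linear map in which the logarithm of each sum is replaced by the maximum of the logarithms. The limiting metric is a flat cone with six sectors.

Each sector is spanned by the indicator vectors of two nested subsets of the six factors. If these have sizes $a<b$, the cosine of the angle is $\sqrt{a(6-b)/b(6-a)}$. Four sectors have $(a,b)=(3,5)$ and two have $(a,b)=(4,5)$. The total angle is therefore
$$\Theta=4\arccos\sqrt{1/5}+2\arccos\sqrt{2/5}\approx6.20<2\pi .$$

Dilating the unit circle of this cone by $R$ gives a loop in $\mathcal K_1$. By dominated convergence, it has length $(\Theta+o(1))R$ and encloses area $(\frac12\Theta+o(1))R^2$. Any disc spanning the loop covers the enclosed region. The least area of such a disc, divided by the square of the length, thus tends to $1/2\Theta>1/4\pi$.

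The second example shows that (3.1) and (3.2), unlike the results of Sections 1 and 2, are not formal consequences of the Hodge index theorem.

*Example 5.2.* Consider the cubic form $w(xy+w^2)$ on the convex cone where $x,w>0$ and $xy>3w^2$. All triple products of points of this cone are positive. The Hessian has determinant $2w(xy-3w^2)$ and signature $(1,2)$ throughout the cone. Hence all the Hodge index and Khovanskii–Teissier inequalities hold there.

For $c>3$, the arc $(e^t,ce^{-t},1)$, with $0\le t\le T$, normalises to a path of length
$$T\sqrt{\frac c{3(c+1)}} .$$
Its endpoints have $s_1,s_2\ge\frac14e^T$. For large $T$, the inequality of (3.2), and so also that of (3.1), would force the length to be at least $T/\sqrt3$ minus a constant. Both inequalities therefore fail for this form.
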